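# THE EXACT SEARCH COST FOR A NEARLY OPTIMAL PATH IN A BINARY TREE

Claude

*Autonomous unpublished manuscript*

Independent Bernoulli variables with mean $p\le 1/2$ are placed on the vertices of a binary tree. By querying them in any order, one must find a path of length $n$ from the root whose sum is within $\varepsilon n$ of the maximum. We prove Pemantle's conjecture that nothing is gained by querying a vertex before its parent. We then identify, for each $\varepsilon$, the constant $C$ for which the search takes $(C+o(1))n$ steps. As $\varepsilon\to0$, this constant is asymptotic to $1/(8\varepsilon)$ when $p=1/2$, and to $K\varepsilon^{3/2}\exp(\beta\varepsilon^{-1/2})$ when $p<1/2$, with $\beta$ explicit. We also allow $\varepsilon$ to decrease with $n$.

## 1. Introduction

The size of the maximum of a branching random walk is known very precisely. Much less is known about the work needed to locate a value close to it. Pemantle [21] studied this question for Bernoulli increments on the binary tree. For $p=1/2$ he showed that coming within $\varepsilon n$ of the maximum takes $\Theta(n/\varepsilon)$ queries. For $p<1/2$ he gave a lower bound $n\exp(\mathrm{const}\cdot\varepsilon^{-1/2})$, without the sharp constant in the exponent.

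One obstacle to sharp bounds is that an algorithm may *jump*, that is, query a vertex whose parent it has not seen. Pemantle conjectured that jumping never shortens the average search. We prove this (Theorem 3.1) and use it to find the search cost up to a factor $1+o(1)$, for every bounded increment law and every fixed $\varepsilon$ (Theorem 3.2). Theorems 3.3 and 3.4 evaluate the cost as $\varepsilon\to0$.

Section 2 reviews the facts we need about extreme values and states one new estimate. Section 3 contains the main results. The preliminary estimates are proved in Section 4, the upper complexity bounds in Section 5, and the lower bounds, including the conjecture, in Section 6.

*Notation.* The infinite binary tree has root $\mathbf 0$. We write $|v|$ for the depth of $v$, $v^-$ for its parent, and $w\le v$ when $w$ lies on the branch from $\mathbf 0$ to $v$. The variables $X(v)$, $v\ne\mathbf 0$, are independent copies of a variable $X$ with a nondegenerate law $\mathcal L$ on $[0,1]$ and mean $\mu$. Put
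$$S(v)=\sum_{\mathbf 0<w\le v}X(w),\qquad M_n=\max_{|v|=n}S(v),\qquad Y_a(v)=S(v)-a|v|.$$

An *algorithm* queries distinct nonroot vertices $v(1),v(2),\dots$. The $\sigma$-field $\mathcal F_t$ is generated by the first $t$ answers and by independent auxiliary randomness, and $v(t+1)$ is $\mathcal F_t$-measurable. An unqueried vertex is *available* if its parent is the root or has been queried. An algorithm *does not jump* if it queries only available vertices.

A *witness* at slope $x$ is a vertex $v$ with $|v|=n$ and $S(v)\ge xn$. It is *found* once every $w$ with $\mathbf 0<w\le v$ has been queried. Let $\tau\le\infty$ be the first time a witness is found, and let $\Pi(n,x;t)$ be the supremum of $\mathbb P(\tau\le t)$ over all algorithms. We say that the *search cost* at slope $x=x_n$ *is asymptotic to* $t_n$ if, for every $\eta\in(0,1)$,
$$\Pi(n,x;(1-\eta)t_n)\to0\qquad\text{and}\qquad \Pi(n,x;(1+\eta)t_n)\to1 .$$

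## 2. Extreme value results

*Growth of the maximum.* There is a constant $c=c(\mathcal L)$ with $M_n/n\to c$ in probability [18]. For Bernoulli$(1/2)$ variables, $c=1$ and $n-M_n$ has order $\log\log n$ [12].

Call $\mathcal L$ *regular* if $\mathbb P(X=\operatorname{ess\,sup}X)<1/2$. This includes Bernoulli$(p)$ for $0<p<1/2$. For a regular law put $\psi(z)=\log(2\mathbb Ee^{zX})$. There is a unique $\theta>0$ with $\theta\psi'(\theta)=\psi(\theta)$, and $c=\psi'(\theta)<\operatorname{ess\,sup}X$. Define
$$\sigma^2=\psi''(\theta),\qquad \beta=\pi\sigma\sqrt{\theta/2}.$$
In the Bernoulli case, $\theta=\log\frac{c(1-p)}{p(1-c)}$ and $\sigma^2=c(1-c)$.

For regular laws, $M_n-cn+\frac{3}{2\theta}\log n$ is tight [2]. Let $(\hat Y_k)$ be the random walk whose step law is given by $\mathbb E h(\hat Y_1)=2\mathbb E[e^{\theta(X-c)}h(X-c)]$. Its steps have mean zero and variance $\sigma^2$. If $v_1,\dots,v_k$ denotes the branch leading to $v$, exponential tilting gives
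$$\mathbb E\sum_{|v|=k}F(Y_c(v_1),\dots,Y_c(v_k))=\mathbb E\big[e^{-\theta\hat Y_k}F(\hat Y_1,\dots,\hat Y_k)\big].\tag{2.1}$$
In particular, the expected number of vertices at any one depth with $Y_c\ge-y$ is at most $e^{\theta y}$.

*Survival above a barrier.* Let $\rho(\delta)$ be the probability that $Y_{c-\delta}\ge0$ along some infinite branch. It is positive for $\delta>0$ (see [10]). Gantert, Hu and Shi proved the following, which was part of Conjecture 1 of [21].

**PROPOSITION 2.1** ([16], Theorem 1.2). *For a regular law, $\log\rho(\delta)\sim-\beta\delta^{-1/2}$ as $\delta\downarrow0$.*

Bérard and Gouéré [7] reduced the error in the logarithm to $O(\log(1/\delta))$. An error $O(1)$ was known in a special Bernoulli family [4], and sharp estimates are known for branching Brownian motion [8].

*The speed of greedy search.* Fix $a<c$. Define
$$L(v)=\sup_\gamma\,\inf_{w\in\gamma}\,(Y_a(w)-Y_a(v))\le0,\qquad G(v)=X(v)-a+L(v),$$
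where $\gamma$ ranges over the infinite descending paths that start at $v$. Thus $L(v)$ is the larger of the numbers $\min(0,G(w))$ over the two children $w$ of $v$. Write $L=L(\mathbf 0)$, let $G$ have the law of $G(v)$, and set
$$r(a)=\mathbb E\,G^+ .$$
This is positive, and it equals $\mu-a$ for $a\le0$.

The algorithm $\mathsf{Greedy}(a)$ always queries an available vertex whose parent has the largest value of $Y_a$. Aldous [3] showed that the values it finds grow linearly in time; see also [5]. The rate is $r(a)$, as we recover in Lemma 4.1. The next estimate is new. It is proved in Section 4.

**PROPOSITION 2.2.** *Let $a=c-\delta$ and $\delta\downarrow0$.*

(i) *For Bernoulli$(1/2)$ variables, $r(a)\sim2\delta^2$ and $\|L\|_2=O(\log\log(1/\delta))$.*

(ii) *For a regular law there is a constant $K_0\in(0,\infty)$ such that*
$$r(a)\sim K_0\,e^{-\beta/\sqrt\delta}.$$
*Moreover, $\rho(\delta)=\Theta(e^{-\beta/\sqrt\delta})$ and $\theta\|L\|_2\le\beta/\sqrt\delta+O(1)$.*

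## 3. Complexity results

Karp and Pearl [17] showed that each slope below $c$ can be reached in linear time. Stacey [22] disproved Aldous's conjecture that greedy search is optimal in the sense of stochastic domination, and proved that it is optimal in a weaker sense. For $p<1/2$, the results of [21] and [16] together bound the cost at slope $c-\varepsilon$ between $n\exp(\mathrm{const}\cdot\varepsilon^{-1/2})$ and $n\exp((\beta+o(1))\varepsilon^{-1/2})$. For Gaussian increments, Addario-Berry and Maillard [1] located the threshold between linear and exponential cost. Legrand and Maillard [20] analyzed beam search near that threshold and left its optimality open.

Our first result proves Conjecture 2 of [21]. A witness need not exist, so "average time" has two natural meanings, and we treat both.

**THEOREM 3.1** (Jumping does not help). *Fix $n$ and $x$.*

(i) *For each $q\in(0,1)$, the supremum of $\mathbb Eq^\tau$ over all algorithms is attained by one that does not jump.*

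(ii) *If $\mathbb P(M_n\ge xn)>0$, the infimum of $\mathbb E(\tau\mid M_n\ge xn)$ over all algorithms equals the infimum over those that do not jump.*

(iii) *If $\mathcal L$ has finite support, the expected time to find a witness or establish that there is none is minimized by an algorithm that does not jump.*

For $\mu\le x<c$ define
$$C(x)=\max_{0\le a\le x}\frac{x-a}{r(a)} .$$
We shall see that $r$ is continuous, so the maximum exists and $C$ is continuous.

**THEOREM 3.2** (Search cost at a fixed slope). *For every law $\mathcal L$ and every $x\in[\mu,c)$, the search cost at slope $x$ is asymptotic to $C(x)\,n$. For each $\eta>0$, the probability $\Pi(n,x;(1-\eta)C(x)n)$ is exponentially small in $n$.*

For $x<\mu$ the cost is trivially asymptotic to $n$. The next two theorems describe the approach to $c$.

**THEOREM 3.3** (Search cost when $p=1/2$). *For Bernoulli$(1/2)$ variables, $C(1-\varepsilon)\sim1/(8\varepsilon)$ as $\varepsilon\downarrow0$. If $\varepsilon=\varepsilon_n\to0$ and $n\varepsilon/\log\log(1/\varepsilon)\to\infty$, the search cost at slope $1-\varepsilon$ is asymptotic to $n/(8\varepsilon)$.*

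REMARK. Theorem 3.3 of [21] is printed with the constant $1/2$. Its proof uses the time $\kappa n/(4\varepsilon)$ with $\kappa<1/2$, which corresponds to the constant $1/8$. The theorem above shows that $1/8$ cannot be raised.

**THEOREM 3.4** (Search cost when $p<1/2$). *Let $\mathcal L$ be regular and put $K=2/(e\beta K_0)$. As $\varepsilon\downarrow0$,*
$$C(c-\varepsilon)\sim K\,\varepsilon^{3/2}e^{\beta/\sqrt\varepsilon}.$$
*Now let $\varepsilon=\varepsilon_n\to0$.*

(i) *If $n\varepsilon^2\to\infty$, the search cost at slope $c-\varepsilon$ is asymptotic to $Kn\,\varepsilon^{3/2}e^{\beta/\sqrt\varepsilon}$.*

(ii) *If $\varepsilon\le n^{-1/3}$ and $n\varepsilon/\log n\to\infty$, then for every $\eta\in(0,1)$,*
$$\Pi\big(n,c-\varepsilon;e^{(1-\eta)\beta/\sqrt\varepsilon}\big)\to0,\qquad \Pi\big(n,c-\varepsilon;e^{(1+\eta)\beta/\sqrt\varepsilon}\big)\to1 .$$

REMARKS. Parts (i) and (ii) together cover all $\varepsilon\to0$ with $\varepsilon n\gg\log n$. Where only (ii) applies, we determine the exponent but not the prefactor. We do not determine the cost when $\varepsilon n=O(\log n)$, which is the scale of $cn-M_n$ itself. The constant $K_0$ is given by (4.9) below, but not in closed form.

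Beam search keeps the best $N$ vertices at each level, at a cost of $2N$ queries per level. Its speed $v_N$ therefore satisfies $C(v_N)\le2N$, and Theorem 3.4 gives
$$v_N\le c-\frac{\beta^2}{(\log N+3\log\log N+O(1))^2}.$$
The leading correction is due to Bérard and Gouéré [6]. The term $3\log\log N$ was predicted in [13]; we obtain only this side of that prediction.

## 4. Proofs of the preliminary estimates

For $a<c$ define
$$u(y)=\mathbb P(L\ge-y),\qquad \bar u(y)=\mathbb P(G\ge-y)=\mathbb E\,u(y+X-a).$$
Then $u(y)$ is the probability that $y+Y_a\ge0$ along some infinite branch. It is nondecreasing and right-continuous, and $u(0)=\rho(c-a)$. The recursion for $L$ gives, for $0\le a<c$,
$$u=(2\bar u-\bar u^2)\mathbf 1_{[0,\infty)},\qquad r(a)=\int_{-1}^0\bar u(y)\,dy .\tag{4.1}$$
The increments of $Y_a$ are at least $-1$. Looking at the $2^j$ subtrees at depth $j$, we get
$$\mathbb P(L<-y-j)\le(1-u(y))^{2^j}\qquad(y\ge0).\tag{4.2}$$
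In particular, $b(a):=2+|a|+\mathbb E|L|$ is finite.

The statements about means in the next lemma are in the spirit of [3, 22]. We also need an exponential form.

**LEMMA 4.1.** *Fix $a<c$ and $\lambda>0$, and put $\kappa=\lambda e^{\lambda b(a)}r(a)$.*

(i) *If an algorithm does not jump, then $\mathbb EY_a(v(t))\le r(a)t$, and every stopping time $\tau'\ge1$ satisfies*
$$\mathbb E\big[\exp(\lambda Y_a(v(\tau'))-\kappa\tau');\ \tau'<\infty\big]\le1 .$$

(ii) *For $\mathsf{Greedy}(a)$, we have $Y_a(v(t))\ge L-1$ and $\mathbb EY_a(v(t))\ge r(a)t-b(a)$.*

PROOF. Let $\Phi_t$ be the maximum of $Y_a(w^-)+\min(0,G(w))$ over the vertices $w$ available after $t$ queries. Thus $\Phi_0=L$. Put $w=v(t+1)$ and $y=Y_a(w^-)$, and let $\Phi'$ be the maximum over the other available vertices. The recursion for $L(w)$ gives
$$\Phi_t=\max\{\Phi',\,y+\min(0,G(w))\},\qquad \Phi_{t+1}=\max\{\Phi',\,y+G(w)\}.$$
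Hence $0\le\Phi_{t+1}-\Phi_t\le G(w)^+$ and $\Phi_{t+1}\ge Y_a(w)+L(w)$.

The subtree of $w$ is unexplored. So $G(w)$ is independent of $\mathcal F_t$ and has the law of $G$, while $L(w)$ is independent of $\mathcal F_{t+1}$ and has the law of $L$. Taking expectations proves the first claim in (i).

Next,
$$e^{\lambda\Phi_{t+1}}-e^{\lambda\Phi_t}\le e^{\lambda y}(e^{\lambda G(w)}-1)^+,\qquad e^{\lambda\Phi_t}\ge e^{\lambda y}e^{\lambda\min(0,G(w))}.$$
Since $G\le1+|a|$, we have $\mathbb E(e^{\lambda G}-1)^+\le\lambda e^{\lambda(1+|a|)}r(a)$. By Jensen's inequality, $\mathbb Ee^{\lambda\min(0,G)}\ge e^{-\lambda(1+\mathbb E|L|)}$. It follows that
$$\mathbb E(e^{\lambda\Phi_{t+1}}\mid\mathcal F_t)\le(1+\kappa)\,\mathbb E(e^{\lambda\Phi_t}\mid\mathcal F_t).$$
Thus $e^{-\kappa t}\,\mathbb E(e^{\lambda\Phi_t}\mid\mathcal F_t)/\mathbb Ee^{\lambda L}$ is a nonnegative supermartingale started at $1$. It dominates $\exp(\lambda Y_a(v(t))-\kappa t)$, and optional stopping completes (i).

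For the greedy algorithm, $\Phi'\le y$. Hence $\Phi_{t+1}-\Phi_t=G(w)^+$ exactly, and $\mathbb E\Phi_t=\mathbb EL+r(a)t$. Also $Y_a(w)\ge y-1\ge\Phi_t-1\ge L-1$. These facts and $r(a)\le1+|a|$ give (ii). $\square$

Apply (i), with parameter $a'$, to $\mathsf{Greedy}(a)$ and let $t\to\infty$. This gives $r(a')\ge r(a)-|a-a'|$, so $r$ is continuous.

PROOF OF PROPOSITION 2.2(i). Here $\bar u(y)=\frac12(u(y+\delta)+u(y+\delta-1))$. For $y\ge1-\delta$, (4.1) gives
$$u(y)^2\ge\bar u(y)^2=2\bar u(y)-u(y)\ge u(y+\delta-1).\tag{4.3}$$
For $0\le y<1-\delta$ it gives $u(y)=u(y+\delta)-u(y+\delta)^2/4$, that is,
$$\frac1{u(y)}=\frac1{u(y+\delta)}+\frac1{4-u(y+\delta)}.$$

Let $k$ be the least integer with $k\delta\ge1-\delta$. The last identity shows that $u(j\delta)\le4/(k-j)$ for $j<k$. Summing the identity then gives
$$1/u(0)=1/u(k\delta)+k/4+O(\log k).$$
By (4.3), $1/u(k\delta)\le u(0)^{-1/2}$. Hence $u(0)\sim u(\delta)\sim4\delta$, and $r(a)=\frac12\int_0^\delta u\sim2\delta^2$.

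Finally, (4.3) gives $u(j)\ge u(0)^{2^{-j}}$. This is at least $1/2$ for some $j=O(\log\log(1/\delta))$, and (4.2) bounds $\|L\|_2$. $\square$

PROOF OF PROPOSITION 2.2(ii). As in [7], we use complex roots of the linearized equation. We insert them into an exact Laplace identity, a device similar to the one used for Fisher–KPP fronts in [9]. Write $r=r(a)$. Constants do not depend on $\delta$.

*Step 1: a priori bounds.* Choose $y_0>0$ with $p_0=\mathbb P(X\ge c+y_0)>0$. Then $\bar u(y)\ge p_0u(y+y_0)$, and $u\ge\bar u$ on $[0,\infty)$. So there is a constant $A$ with
$$u(y)\le A^{1+y}u(0)\quad(y\ge0),\qquad A^{-1}u(0)\le r\le u(0).\tag{4.4}$$

Choose $y_1>0$ with $e^{\theta y_1}/4\ge e^{3\theta(y_1+1)/4}$. Then choose $k$ with $\mathbb P(\min_{j\le k}\hat Y_j<-y_1)\ge1/2$. Let $N\le2^k$ count the vertices of depth at most $k$ that are the first on their branch to have $Y_c<-y_1$. By (2.1), $\mathbb EN\ge e^{\theta y_1}/2$.

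On the branches leading to these vertices, $Y_a\ge Y_c\ge-y_1-1$, and the subtrees below them are independent. Thus, if $y\ge0$ and $u(y)\le\eta_0:=2^{-k}$,
$$u(y+y_1+1)\ge\mathbb E[1-(1-u(y))^N]\ge\tfrac12u(y)\,\mathbb EN\ge e^{3\theta(y_1+1)/4}u(y).$$
Put $\ell=\min\{y:u(y)\ge\eta_0\}$. Iterating the last inequality gives
$$u(\ell+y)\le\min\{1,e^{3\theta y/4}\}\qquad(y\in\mathbb R).\tag{4.5}$$
By (4.4) and Proposition 2.1, $\ell\to\infty$.

*Step 2: a Laplace identity.* By (4.1), $2\bar u-u$ equals $\bar u^2$ on $[0,\infty)$ and $2\bar u$ on $(-\infty,0)$. For $\operatorname{Re}z>0$, the Laplace transform of $2\bar u-u$ is that of $u$ multiplied by $2\mathbb Ee^{z(X-a)}-1$. Therefore
$$e^{-z\ell}I(z)+rJ(z)=0\qquad\text{whenever }\operatorname{Re}z>0\text{ and }2\mathbb Ee^{z(X-a)}=1,\tag{4.6}$$
where
$$I(z)=\int_{-\ell}^\infty e^{-zy}\bar u(\ell+y)^2\,dy,\qquad J(z)=\frac2r\int_{-1}^0e^{-zy}\bar u(y)\,dy .$$

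Take any sequence $\delta\to0$. By (4.4) and Helly's theorem, along a subsequence
$$u(\ell+\cdot)\to u_1,\qquad u/r\to u_2$$
at continuity points, where $u_1$ and $u_2$ are nondecreasing and right-continuous. Put $\bar u_i(y)=\mathbb Eu_i(y+X-c)$. Then
$$u_1=2\bar u_1-\bar u_1^2,\qquad u_2=2\bar u_2\mathbf 1_{[0,\infty)},\qquad \int_{-1}^0\bar u_2=1 .\tag{4.7}$$
The first two equations hold off a countable set by passage to the limit, and then everywhere by right-continuity. Also $u_1(0)\ge\eta_0$.

By (4.5), locally uniformly in the strip $0<\operatorname{Re}z<3\theta/2$,
$$I(z)\to I_1(z):=\int_{\mathbb R}e^{-zy}\bar u_1(y)^2dy,\qquad J(z)\to J_2(z):=2\int_{-1}^0e^{-zy}\bar u_2(y)\,dy.$$
Both limits are positive at $\theta$. Put $\Psi=I_1/J_2$ near $\theta$.

*Step 3: using the roots.* Let $\Lambda=\{\nu\in\mathbb R:e^{i\nu(X-c)}=1\text{ a.s.}\}$. For $\nu\in\Lambda$ and small $\zeta$, the point $z=\theta+i\nu+\zeta$ is a root in (4.6) if
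$$\psi(\theta+\zeta)-c(\theta+\zeta)=-\delta(\theta+i\nu+\zeta).$$
The left side is $\frac12\sigma^2\zeta^2(1+O(\zeta))$. Taking square roots and inverting, we obtain two solutions. They are the values at $\pm i\sqrt\delta$ of one analytic function, and
$$\zeta_\pm=\pm i\sigma^{-1}\sqrt{2\delta(\theta+i\nu)}+O(\delta).\tag{4.8}$$

For $\nu=0$ that function has real Taylor coefficients. So there is a root $z=\alpha+i\omega$ with
$$\alpha=\theta+O(\delta),\qquad \theta\pi/\omega=\beta/\sqrt\delta+O(\sqrt\delta).$$
Taking moduli in (4.6) at this root gives $re^{\alpha\ell}\to\Psi(\theta)$. By (4.4) and Proposition 2.1, $\alpha\ell\sim\beta/\sqrt\delta$, and so $\omega\ell\to\pi$. This fixes the multiple of $2\pi$ when we take arguments in (4.6):
$$\omega\ell=\pi+\arg\frac{I(z)}{J(z)}=\pi+\omega\Big(\frac{\Psi'(\theta)}{\Psi(\theta)}+o(1)\Big).$$
Since $(\alpha-\theta)\ell\to0$, we conclude that along the subsequence
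$$re^{\beta/\sqrt\delta}\to K_0:=\Psi(\theta)\exp\big(-\theta\,\Psi'(\theta)/\Psi(\theta)\big).\tag{4.9}$$

The original sequence was arbitrary. Hence $r=\Theta(e^{-\beta/\sqrt\delta})$ and
$$\theta\ell=\beta/\sqrt\delta+O(1).\tag{4.10}$$
With (4.4) and (4.2), this proves the assertions about $\rho$ and $L$. It remains to show that $K_0$ does not depend on the subsequence.

For this we use the other roots. If $\nu\in\Lambda\setminus\{0\}$, then (4.8) and (4.10) give $\ell\operatorname{Re}\zeta_\pm\to\pm\iota$ for some $\iota\ne0$. Taking moduli in (4.6) yields
$$e^{\mp\iota}|I_1(\theta+i\nu)|=\Psi(\theta)|J_2(\theta+i\nu)|$$
for both signs. Therefore
$$I_1(\theta+i\nu)=J_2(\theta+i\nu)=0\qquad(\nu\in\Lambda\setminus\{0\}).\tag{4.11}$$

*Step 4: the tails of $u_1$ and $u_2$.* Put $\phi_i(y)=e^{-\theta y}u_i(y)$. By (4.7),
$$\mathbb E\phi_i(y+\hat Y_1)-\phi_i(y)=g_i(y),\tag{4.12}$$
where $g_1(y)=e^{-\theta y}\bar u_1(y)^2$ and $g_2(y)=2e^{-\theta y}\bar u_2(y)\mathbf 1_{y<0}$. Both $g_i$ are nonnegative and $O(e^{-\theta|y|/2})$. We claim that, with $A_i=2\sigma^{-2}\int g_i>0$,
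$$\phi_1(y)\sim A_1|y|\quad(y\to-\infty),\qquad \phi_2(y)\sim A_2y\quad(y\to+\infty).\tag{4.13}$$

Let $\chi(s)=\mathbb E(s-\hat Y_1)^+-s^+$. This function is continuous, nonnegative and supported in $[-1,1]$, with $\chi(0)>0$ and $\int\chi=\sigma^2/2$. For $\nu\in\Lambda$, integrate (4.12), in a variable $y'$, against $e^{-i\nu(y'-y)}(y'-y)^+$ if $i=1$, and against $e^{-i\nu(y'-y)}(y-y')^+$ if $i=2$. The integrals converge because $\phi_1$ decays exponentially on the right and $\phi_2$ vanishes on the left. Using (4.11), we get
$$\int\phi_i(y+s)e^{-i\nu s}\chi(s)\,ds=\mathbf 1_{\nu=0}\,|y|\int g_i+O(1)\tag{4.14}$$
as $y$ tends to infinity in the direction indicated in (4.13).

Since $u_i$ is monotone, the case $\nu=0$ shows that $\phi_i(y)=O(|y|)$. By Helly's theorem, every sequence of such $y$ has a subsequence along which $\phi_i(y+\cdot)/|y|$ converges a.e. and locally boundedly. The limit $\phi$ is bounded and satisfies $\mathbb E\phi(\cdot+\hat Y_1)=\phi$ a.e. By the Choquet–Deny theorem [14], such a function is a.e. invariant under the closed group generated by the support of $\hat Y_1$.

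If that group is $\mathbb R$, then $\phi$ is constant. Otherwise it is $d\mathbb Z$ for some $d>0$, and $\Lambda=(2\pi/d)\mathbb Z$. In this case $\chi$ is linear between lattice points, so its periodization $\sum_j\chi(\cdot+jd)$ is constant. Then (4.14) says that every nonconstant Fourier coefficient of $\phi$ vanishes.

In both cases $\phi=A_i$ a.e., by (4.14) with $\nu=0$. Monotonicity of $u_i$ upgrades the convergence to pointwise convergence. This proves (4.13).

*Step 5: uniqueness.* We use a comparison argument of the kind familiar from [15]. Let $(\tilde u_1,\tilde u_2)$ be a second subsequential limit, and define $\tilde\phi_i$ accordingly.

Both $\phi_2$ and $\tilde\phi_2$ vanish on $(-\infty,0)$ and are harmonic for $\hat Y$ on $[0,\infty)$. Stop the walk when it leaves $[0,y]$ and let $y\to\infty$. By (4.13), the two functions are proportional. The normalization in (4.7) makes them equal.

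Translate $\tilde u_1$ so that its constant in (4.13) is $A_1$. For each $s>0$ we then have $u_1(y)\le\tilde u_1(y+s)$ for all sufficiently negative $y$. Both functions satisfy the iterate of (4.7),
$$1-u_1(y)=\mathbb E\prod_{|v|=j}\big(1-u_1(y+Y_c(v))\big).$$
Since $\max_{|v|=j}Y_c(v)\to-\infty$ in probability, the inequality extends to all $y$. By symmetry and right-continuity, $u_1=\tilde u_1$.

Thus $u_2$ is unique and $u_1$ is unique up to translation. A translation multiplies $\Psi(z)$ by a factor $e^{sz}$, which does not change (4.9). $\square$

## 5. Proofs of the upper complexity bounds

A *round* of length $t$ consists of running a greedy algorithm for $t$ steps and moving to $v(t)$. The subtree of $v(t)$ is unexplored, so the next round can start there, and successive rounds are independent.

PROOF OF THEOREM 3.2, UPPER BOUND. Write $C=C(x)$ and let $a_*$ attain the maximum that defines it. Then $C\ge x/\mu\ge1$, and $r(a)\ge(x-a)/C$ for all $a<c$, with equality at $a_*$.

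Fix a small $\eta>0$, and let $d_\pm=\mathbb E|v(t)|/t$ for $\mathsf{Greedy}(a_*\pm\eta)$. For either algorithm, Lemma 4.1 gives
$$r(a_*)\ge\frac{\mathbb EY_{a_*}(v(t))}{t}\ge r(a_*\pm\eta)\pm\eta d_\pm-O(1/t)\ge r(a_*)\pm\eta\Big(d_\pm-\frac1C\Big)-O(1/t).$$
The implied constants may depend on $\eta$. It follows that $d_+\le1/C+O(1/t)$ and $d_-\ge1/C-O(1/t)$. It also follows that both algorithms have $\mathbb EY_{a_*}(v(t))/t\ge r(a_*)-\eta-O(1/t)$.

Choose between the two algorithms by a suitably biased coin. The resulting round has
$$\frac{\mathbb E|v(t)|}t=\frac1C+O(1/t),\qquad \frac{\mathbb ES(v(t))}t\ge\frac xC-\eta-O(1/t).$$
Fix $t$ large and repeat such rounds until depth $n$ is reached. By the law of large numbers, with probability tending to one this takes at most $(C+O(\eta))n$ steps and finds a vertex of depth $n$ with $S\ge(x-O(\eta))n$.

Apply this with a slope slightly larger than $x$. The continuity of $C$ completes the proof. $\square$

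PROOF OF THE ASYMPTOTICS OF $C$. We maximize $(\delta-\varepsilon)/r(c-\delta)$ over $\delta\in[\varepsilon,c]$. For any fixed $\delta_0>0$, the values $\delta\ge\delta_0$ contribute $O(1)$. On $[\varepsilon,\delta_0]$ we use Proposition 2.2.

The function $(\delta-\varepsilon)/(2\delta^2)$ has maximum $1/(8\varepsilon)$. For small $\delta_0$, the function $(\delta-\varepsilon)e^{\beta/\sqrt\delta}/K_0$ is maximized where $\delta-\varepsilon=2\delta^{3/2}/\beta$. Its maximum is therefore asymptotic to $K\varepsilon^{3/2}e^{\beta/\sqrt\varepsilon}$. Letting $\delta_0\to0$ proves both formulas. $\square$

When $\varepsilon$ varies with $n$, we treat Theorems 3.3 and 3.4(i) together, using the following notation.

| | $\Delta$ | $r_0$ | $f(s)$ | $s_*$ | $h$ |
|---|---|---|---|---|---|
| $p=1/2$ | $\varepsilon$ | $2\varepsilon^2$ | $(1+s)^2$ | $1$ | $\log\log(1/\varepsilon)$ |
| regular | $\varepsilon^{3/2}$ | $K_0e^{-\beta/\sqrt\varepsilon}$ | $e^{\beta s/2}$ | $2/\beta$ | $\varepsilon^{-1/2}$ |

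Put $a(s)=c-\varepsilon-s\Delta$. For each fixed $s>0$, Proposition 2.2 gives, at the parameter $a(s)$,
$$r(a(s))\sim r_0f(s),\qquad \|L\|_2=O(h),\qquad b(a(s))=O(h).\tag{5.1}$$
Also $f(s)>sf'(s)$ for $0<s<s_*$, with equality at $s_*$. In both theorems the hypothesis is $n\Delta/h\to\infty$, and the asserted cost is
$$t_n=\frac{n\Delta}{r_0f'(s_*)}.$$

PROOF OF THEOREMS 3.3 AND 3.4(i), UPPER BOUND. Fix $s\in(0,s_*)$ and put $a=a(s)$. Choose $t$ so that $R=r_0t$ satisfies $h\ll R\ll n\Delta$. For a round of $\mathsf{Greedy}(a)$ of length $t$, put $\Gamma=Y_a(v(t))$ and $D=|v(t)|$.

By Lemma 4.1 and (5.1), $\mathbb E\Gamma\sim f(s)R$. Lemma 4.1(i) with parameter $a(s')$ gives
$$\mathbb E\Gamma+(s'-s)\Delta\,\mathbb ED\le(1+o(1))f(s')R .$$
Letting $s'$ approach $s$ from both sides, we find that $\Delta\,\mathbb ED\sim f'(s)R$.

The exponential bound of Lemma 4.1, with parameter $a(s+1)$ and $\lambda=1/R$, gives $\mathbb E\exp((\Gamma+\Delta D)/R)=O(1)$. Together with $\Gamma\ge L-1$ and $D\ge0$, this shows that $\Gamma/R$ and $\Delta D/R$ have bounded second moments.

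Repeat the rounds, and put $k=n/\mathbb ED\to\infty$. By Kolmogorov's maximal inequality, the following hold with probability tending to one. Depth $n$ is reached in round number $(1+o(1))k$. The earlier rounds contribute
$$(1+o(1))k\,\mathbb E\Gamma=(1+o(1))\,n\Delta\,f(s)/f'(s)$$
to $Y_a$.

By Lemma 4.1(ii), the unfinished round contributes at least $-1-\max_{i\le2k}|L_i|$, where $L_i$ is the value of $L$ at the starting vertex of round $i$. By (5.1), this loss is $O(h\sqrt k)=o(n\Delta)$ in probability.

Since $f(s)/f'(s)>s$, the vertex reached at depth $n$ has $Y_a\ge s\Delta n$ with probability tending to one. It is then a witness at slope $c-\varepsilon$. The time used is at most $(1+o(1))kt\sim n\Delta/(r_0f'(s))$. Now let $s\uparrow s_*$. $\square$

For smaller $\varepsilon$ the loss in the unfinished round is no longer negligible. The next lemma avoids it.

**LEMMA 5.1.** *Let $\mathcal L$ be regular, let $a=c-\delta$, and let $\ell$ be as in (4.10). There is a constant $A$ such that the following holds for all small $\delta$ and all integers $m\ge(\ell+1)^2$. With probability at least $\ell^{-A}$, some vertex $v$ of depth $m$ has $Y_a(v)\ge-A\log\ell$ and $Y_a(w)\ge-\ell-A\log\ell$ for all $w\le v$.*

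PROOF. The constant $A$ may increase from line to line. Let $0\le y\le y'\le\ell$ and $m'=\lceil(1+y')^2\rceil$.

Consider Brownian motion of variance $\sigma^2$ started at $y$. By scaling and the eigenfunction expansion of the killed heat kernel, it stays in $[-1,y'+1]$ until time $m'$ and ends above $y'$ with probability at least $\mathrm{const}\cdot\ell^{-3}$.

The Komlós–Major–Tusnády theorem [19] couples $\hat Y$ to Brownian motion so that, except with probability $\ell^{-4}$, the error up to time $m'$ is $O(\log\ell)$. So there is $g=O(\log\ell)$, independent of $y$ and $y'$, for which $y+\hat Y$ stays in $[-g,y'+g]$ until time $m'$ and ends above $y'-g$ with probability at least $\mathrm{const}\cdot\ell^{-3}$.

Let $N$ count the branches of length $m'$ along which $y+Y_c$ behaves in this way. By (2.1), $\mathbb EN\ge\ell^{-A}e^{\theta(y-y')}$. A vertex at height at most $y'+g$ has, at any given depth, at most $e^{2\theta g}$ descendants above $y'-g$ in expectation. Splitting pairs of branches at their last common vertex therefore gives $\mathbb EN^2\le(1+m'e^{2\theta g})\mathbb EN$. By the Cauchy–Schwarz inequality and $Y_a\ge Y_c$,
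$$\mathbb P\big(y+g+Y_a\text{ stays}\ge0\text{ and ends}\ge y'\text{ on some branch of length }m'\big)\ge\ell^{-A}e^{\theta(y-y')}.\tag{5.2}$$

Taking $y=0$ gives $u(g)\ge\ell^{-A}e^{-\theta y'}u(y')$. By (4.4), (4.10) and Proposition 2.2, $u(g)\le\ell^Ae^{-\theta\ell}$. Hence
$$u(y')\le\ell^Ae^{\theta(y'-\ell)}\qquad(0\le y'\le\ell).\tag{5.3}$$

Let $p_m(y)$ be the probability that $y+Y_a$ stays nonnegative and ends at or above $\ell$ on some branch of length $m$. Use (5.2) with $y'=\ell$, then (5.3) and the monotonicity of $p_m$. For $m=\lceil(1+\ell)^2\rceil$ this gives
$$p_m(y)\ge\ell^{-A}u(y-g)\qquad(y\in\mathbb R).\tag{5.4}$$

Now $p_{m+1}=(2\bar p_m-\bar p_m^2)\mathbf 1_{[0,\infty)}$, where $\bar p_m(y)=\mathbb Ep_m(y+X-a)$. The map $s\mapsto2s-s^2$ is increasing and concave on $[0,1]$ and vanishes at $0$. By (4.1), the inequality (5.4) therefore passes from $m$ to $m+1$ with the same $A$. Evaluating it at $y=\ell+g$ proves the lemma. $\square$

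PROOF OF THEOREM 3.4(ii), UPPER BOUND. Take $\delta=(1-\eta')\varepsilon$ for a small fixed $\eta'>0$, and put $a=c-\delta$ and $m=\min(n,\ell^{5/2})$. The hypotheses give
$$\ell\ge\mathrm{const}\cdot n^{1/6},\qquad \ell^2=o(m),\qquad \log n\ll\delta m\ll\ell .$$
Divide the $n$ levels into stages whose lengths lie between $m/3$ and $2m$. Within a stage, measure $Y_a$ from the vertex at which the stage starts.

Apply Lemma 5.1 in all the subtrees rooted a suitable $O(\log n)$ levels below that vertex. For some constant $A'$, with probability at least $1-n^{-2}$, there is a branch crossing the stage on which $Y_a$ stays above $-\ell-A'\log n$ and ends above $-A'\log n$.

The algorithm explores the stage level by level. It discards every vertex with $Y_a<-\ell-A'\log n$, and at the end it moves to the best remaining vertex on the last level. With probability tending to one, every stage succeeds. The total loss in $Y_a$ is then $O((n/m)\log n)=o(\delta n)$, so the final vertex is a witness at slope $c-\varepsilon$.

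Measured from the start of its stage, every retained vertex has $Y_c\ge-\ell-A'\log n-2\delta m$. By (2.1), the expected number of queries is at most
$$2n\exp\big(\theta(\ell+A'\log n+2\delta m)\big)=\exp\big((\beta+o(1))/\sqrt\delta\big).$$
Markov's inequality finishes the proof, since $\eta'$ is arbitrary. $\square$

## 6. Proofs of the lower complexity bounds

We begin with Theorem 3.1. Its proof has two ingredients. Within one tree, an exchange argument shows that the top vertex should be queried first. Separate trees are then combined by the argument Whittle [23] used for the Gittins index theorem. Index rules are known for tree search when the top-down order is imposed (see, e.g., [11]); here that order has to be derived.

A *position* $P$ consists of a finite rooted forest $F$ and a finite list of *targets* $(B,m)$. In each target, $m$ is real and $B$ is either empty or a path descending from a root of $F$. The position is *won* if it has a target $(\emptyset,m)$ with $m\le0$.

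Querying $w\in F$ and seeing the value $\xi$ produces a new position $P^{w,\xi}$. The vertex $w$ is deleted from $F$, and the ancestor relation among the other vertices is kept. Every target $(B,m)$ with $w\in B$ becomes $(B\setminus\{w\},m-\xi)$.

Fix a discount $q\in(0,1]$ and a fee $\gamma\ge0$ per query. Winning pays $1$, and one may instead stop at any time and receive $z\in[0,1]$. The optimal value is $V(P,z)=1$ if $P$ is won. Otherwise
$$V(P,z)=\max\Big\{z,\ \max_{w\in F}Q_w(P,z)\Big\},\qquad Q_w(P,z)=q\,\mathbb EV(P^{w,X},z)-\gamma .$$

By induction, $V$ is nonincreasing in each threshold $m$. As a function of $z$ it is convex, nondecreasing and 1-Lipschitz, with $V(P,1)=1$. Its right derivative on $[0,1)$ is therefore the distribution function of a variable $Z_P$ with values in $[0,1]$, and
$$V(P,z)=\mathbb E\max(z,Z_P).$$

**LEMMA 6.1.** (a) *If $P$ is not won and $F\neq\emptyset$, there is a root $w$ of $F$ such that $V(P,z)=\max\{z,Q_w(P,z)\}$ for all $z$.*

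(b) *If $P$ is the disjoint union of positions $P_1$ and $P_2$, then $V(P,z)=\mathbb E\max(z,Z_1,Z_2)$, where $Z_1$ and $Z_2$ are independent and have the laws of $Z_{P_1}$ and $Z_{P_2}$.*

PROOF. We prove both parts by induction on $|F|$. Part (b) is immediate if one of the $P_i$ is won or has an empty forest. So we assume that $P$ is not won and consider two cases.

*Case 1: $F$ has a single root $o$.* It suffices to show that $Q_o\ge Q_w$ for each $w\ne o$. Fix $z$. Let $H(\xi',\xi)$ be the value of the position in which $o$ has been seen to equal $\xi'$ and $w$ to equal $\xi$. This function is nondecreasing in each argument. Every target containing $w$ also contains $o$, so
$$H(\xi',\xi)\ge H(\xi,\xi')\qquad\text{when }\xi'\ge\xi.\tag{6.1}$$

Let $X'$ be an independent copy of $X$. The position $P^{w,\xi}$ is not won, and its only root is $o$. By the induction hypothesis,
$$V(P^{w,\xi},z)=\max\{z,\ q\,\mathbb EH(X',\xi)-\gamma\}.$$
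The set $U$ of those $\xi$ for which the second term exceeds $z$ is closed upward, and
$$\mathbb EV(P^{w,X},z)=z\,\mathbb P(X\notin U)+\mathbb E[qH(X',X)-\gamma;\ X\in U].$$

Suppose that we query $o$ first instead. We may then query $w$ if the value of $o$ lies in $U$, and stop otherwise. This gives
$$\mathbb EV(P^{o,X'},z)\ge z\,\mathbb P(X'\notin U)+\mathbb E[qH(X',X)-\gamma;\ X'\in U].$$
Subtracting, and using the symmetry between $X$ and $X'$, we obtain
$$Q_o-Q_w\ge q^2\,\mathbb E[H(X',X)-H(X,X');\ X'\in U,\ X\notin U].$$
On the event shown, $X'>X$. The right side is thus nonnegative by (6.1).

*Case 2: $P$ is the union of $P_1$ and $P_2$, both with nonempty forests.* Put
$$W(z)=\mathbb E\max(z,Z_1,Z_2)=\mathbb EV(P_1,z\vee Z_2).$$
For a vertex $w$ of $P_1$, the induction hypothesis (b) gives
$$Q_w(P,z)=\mathbb EQ_w(P_1,z\vee Z_2)\le W(z).\tag{6.2}$$
The same bound holds for vertices of $P_2$. Hence $z\le V(P,z)\le W(z)$.

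Let $z_i$ be the largest point in the support of $Z_i$, and suppose that $z_1\ge z_2$. Let $w$ be the root given by (a) for $P_1$. If $z\ge z_1$, then $V(P,z)=W(z)=z$.

Suppose that $z<z_1$. For $z'<z_1$ we have $V(P_1,z')>z'$, and so $V(P_1,z')=Q_w(P_1,z')$. By continuity this equality also holds at $z'=z_1$. Since $z\vee Z_2\le z_1$, there is equality in (6.2).

Thus $V(P,z)=W(z)=\max\{z,Q_w(P,z)\}$ for all $z$, which proves (a) and (b). $\square$

PROOF OF THEOREM 3.1. Queries below depth $n$ are useless, since their answers can be simulated by auxiliary randomness. Let $F$ consist of the vertices of depths $1,\dots,n$, with one target $(B,xn)$ for each branch $B$ of length $n$. At every later position, the roots of the remaining forest are exactly the available vertices of depth at most $n$. By Lemma 6.1(a), there is an optimal policy that does not jump. Taking $z=\gamma=0$ proves (i).

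For (ii), let $E=\{M_n\ge xn\}$. We may restrict attention to algorithms that query all of $F$ first, in some adaptive order. For these, $\tau\le|F|$ on $E$. Hence, uniformly in the algorithm,
$$\mathbb Eq^\tau=\mathbb P(E)-(1-q)\,\mathbb E(\tau;E)+O((1-q)^2).$$
Letting $q\uparrow1$ in (i) proves (ii).

For (iii), take $q=1$ and $z=0$. The payoff is the probability of finding a witness minus $\gamma$ times the expected number of queries. There are only finitely many deterministic policies. So for small $\gamma>0$, an optimal policy finds a witness with probability $\mathbb P(E)$, and it minimizes the expected number of queries subject to this. A policy has success probability $\mathbb P(E)$ exactly when it stops only after finding a witness or excluding one. $\square$

PROOF OF THEOREMS 3.2–3.4, LOWER BOUNDS. Fix $a<c$ and $\lambda>0$, and let $\kappa$ be as in Lemma 4.1. If an algorithm does not jump, then $v(\tau)$ is itself a witness, so $Y_a(v(\tau))\ge(x-a)n$. Lemma 4.1(i) gives
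$$\mathbb Ee^{-\kappa\tau}\le e^{-\lambda(x-a)n}.$$
By Theorem 3.1(i), the same bound holds for every algorithm. Markov's inequality now yields, for all $n$, $x$ and $t$,
$$\Pi(n,x;t)\le\exp\Big(-\lambda\big[(x-a)n-e^{\lambda b(a)}r(a)\,t\big]\Big).\tag{6.3}$$

For Theorem 3.2, take $a=a_*$ and $t=(1-\eta)C(x)n$. Then $r(a)t=(1-\eta)(x-a)n$. If $\lambda$ is so small that $e^{\lambda b(a)}(1-\eta)<1$, the bound (6.3) is exponentially small in $n$.

For Theorems 3.3 and 3.4(i), take $a=a(s_*)$ and $t=(1-\eta)t_n$. Then $(x-a)n=s_*n\Delta$, and (5.1) gives $r(a)t\sim(1-\eta)s_*n\Delta$. Let $\lambda$ be a sufficiently small constant multiple of $1/h$. The bound (6.3) is then at most $\exp(-\mathrm{const}\cdot n\Delta/h)$, which tends to zero.

For Theorem 3.4(ii), fix a small $\eta'>0$. Take $\delta=(1+\eta')\varepsilon$, $a=c-\delta$ and $\lambda=\eta'\theta$. By Proposition 2.2,
$$e^{\lambda b(a)}r(a)=O\big(e^{-(1-\eta')\beta/\sqrt\delta}\big).$$
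Hence (6.3) gives
$$\Pi\big(n,c-\varepsilon;e^{(1-\eta')\beta/\sqrt\delta}\big)\le\exp\big(-\eta'^2\theta\varepsilon n+O(1)\big)\to0 .$$
Since $\eta'$ is arbitrary, the proof is complete. $\square$
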